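\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\er}{\mathsf e}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

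\begin{document}
\title{\textbf{Global solutions to the free boundary chemotaxis-Navier-Stokes system with large oxygen data, with or without surface tension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} We study the chemotaxis-Navier-Stokes system in a three-dimensional layer of finite depth with a free upper surface. The initial data may have any size in $H^2$, and the initial surface any size in $H^{5/2}$. We prove that a unique global strong solution exists if the cell density, the velocity and the surface are small in $L^2$, relative to this size. The oxygen concentration need not be close to saturation. The estimates are uniform in the surface tension $\sigma$ down to $\sigma=0$, and the bottom may either absorb the cells or be impermeable to them. Without cells, the result gives global viscous surface waves without surface tension in $H^2\times H^{5/2}$, with no low frequency assumption and no growth of the highest norm. We also show that smallness in $L^2$ alone does not suffice.
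\end{quote}

\section{Introduction}
\textbf{Background and literature review.}
Aerobic bacteria in a layer of water swim towards the surface, where oxygen is supplied, and their weight sets the water in motion. Tuval et al.\ \cite{Tuval} modelled this by the system
\begin{equation}\label{cns}
\left\{\begin{array}{l}
m_t+u\cdot\na m+\na\cdot(m\chi(c)\na c)=\Delta m,\\
c_t+u\cdot\na c+mf(c)=\Delta c,\\
u_t+u\cdot\na u+\na p+m\na\Phi=\Delta u,\qquad \na\cdot u=0 .
\end{array}\right.
\end{equation}
Here $m$ is the cell density, $c$ the oxygen concentration, $u$ the velocity, $p$ the deviation of the pressure from its hydrostatic value, and $\Phi$ a given potential.

On fixed domains there is a large literature. We mention \cite{DLM} for the whole space, \cite{W12,W16} for bounded domains and \cite{PX} for a layer. The free boundary problem was first solved by Hou \cite{Hou}. That paper takes $\chi(c)=1/c$, $f(c)=c$, positive surface tension, and $m=0$ on the bottom. It proves global existence and uniqueness when $m_0$, $\ln(c_0/\hat c)$ and $u_0$ are small in $H^2$ and the initial surface is small in $H^3$, where $\hat c$ is the saturation value of the oxygen. We know of no later well-posedness result for this problem.

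For $m=0$ one obtains the viscous surface wave problem. With surface tension, small global solutions were constructed by Beale \cite{B84}, and at the $H^2$ level by Bae \cite{Bae}. Without surface tension the surface is not smoothed, and the problem is harder; early work is in \cite{B81,Syl,TT}. In the infinite layer, Guo and Tice \cite{GT2} proved global existence for data small in $H^{20}\times H^{20+1/2}$ and in a horizontal Sobolev norm of negative order. Wang \cite{Wang} removed the negative norm, for data small in $H^{4N}\times H^{4N+1/2}$ with $N\ge5$. Both papers allow the highest norm of the surface to grow in time. Gui \cite{Gui} lowered the regularity but kept a low frequency assumption. The low regularity results in \cite{RXZ,GL} are local in time. Tan and Wang \cite{TW} justified the global zero surface tension limit in the horizontally periodic case.

\medskip\noindent
\textbf{Goals and motivations.}
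We consider \eqref{cns} in
\[
\Om_t=\{(x,y)\in\R^2\times\R:\ -b<y<\eta(x,t)\},
\]
with initial data $(m_0,c_0,u_0,\eta_0)$. On the free surface $S_F=\{y=\eta\}$ we impose
\begin{equation}\label{top}
(\na m-m\chi(c)\na c)\cdot N=0,\quad c=\hat c,\quad \eta_t=u\cdot N,\quad
(pI-\D u)N=(\gamma\eta-\sigma\HH(\eta))N .
\end{equation}
Here $\na_0=(\pa_1,\pa_2)$, $N=(-\na_0\eta,1)$, $\D u=\na u+\na u^T$ and $\HH(\eta)=\na_0\cdot(\na_0\eta/|N|)$. The constants $b,\gamma,\hat c$ are positive and $\sigma\ge0$. On the bottom $S_B=\{y=-b\}$ we impose
\begin{equation}\label{bot}
u=0,\qquad \pa_yc=0,\qquad\text{and either}\quad \text{(D)}\ \ m=0\quad\text{or}\quad\text{(N)}\ \ \pa_ym=0 .
\end{equation}

Our aim is to remove three restrictions of \cite{Hou}. The first is smallness in $H^2$, which excludes water that is initially far from saturation. The second is $\sigma>0$. The third is condition (D), under which the cells leave through the bottom. The condition used in \cite{Tuval} is (N). It conserves the total mass, and the Poincar\'e inequality for $m$ is then lost.

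\section{Notation and main results}
\textbf{Notation.}
\begin{itemize}
\item $\Om=\R^2\times(-b,0)$, $\G=\{y=0\}$, $\pa_3=\pa_y$, $\Delta_0=\pa_1^2+\pa_2^2$, $u'=(u_1,u_2)$ and $L=\gamma-\sigma\Delta_0$. Horizontal vectors are also regarded as vectors in $\R^3$.
\item $\|\cdot\|_s$ is the norm of $H^s(\Om)$, and $H^{-1}$ is the dual of $H^1(\Om)$. The norm of $H^s(\R^2)$ is $|\cdot|_s$; it is also used for traces on $\G$.
\item $V=\{\varphi\in H^1:\dv\varphi=0,\ \varphi|_{S_B}=0\}$ and $[u,\varphi]=\frac12\int_\Om\D u:\D\varphi$. For $\varphi\in V$ one has $|\varphi_3|_{-1/2}\le C\|\varphi\|_0$. Korn's inequality $\|\varphi\|_1^2\le C[\varphi,\varphi]$ holds whenever $\varphi|_{S_B}=0$ \cite[Lemma 2.7]{B81}.
\item $D=-i\na_0$, $\jp\xi=(1+|\xi|^2)^{1/2}$, and $\Delta_j$ $(j\in\mathbb Z)$ are the homogeneous Littlewood-Paley projections in $x$. For $\eta$ on $\R^2$ we put $\eta^\flat=\mathbf 1_{|D|\le1}\eta$ and $\eta^\sharp=\eta-\eta^\flat$.
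\item $L^qB=L^q(0,T;B)$, $H^1_tB=H^1(0,T;B)$, $I_n=[n,n+1]\cap[0,T]$, and $\|g\|_{\ell^1B}=\sum_n\|g\|_{L^2(I_n;B)}$. The last norm dominates that of $L^1B$.
\item We fix $\sigma_*>0$ and let $0\le\sigma\le\sigma_*$. The positive constants $C$, $\nu$ and those implied by $\ls$ depend only on $b,\gamma,\hat c,\chi,f,\Phi,\sigma_*$, unless more is indicated. In particular they are independent of $\sigma$ and $T$.
\end{itemize}
Throughout we assume $\chi,f\in C^3((0,\infty))$ and
\begin{equation}\label{Phi}
\na\Phi,\ \na^2\Phi\in L^\infty(\R^3\times\R_+),\quad \na\Phi_t\in L^2(\R^3\times\R_+);\qquad
\Phi=\lambda y\ \ (\lambda\in\R)\ \text{ in case (N)}.
\end{equation}
The size of a solution is measured by
\[
\E(t)=\|(m,c-\hat c,u)(t)\|_{H^2(\Om_t)}+|\eta(t)|_{5/2}+\sqrt\sigma\,|\eta(t)|_3,\qquad \E_0=\E(0),
\]
where the last term is absent if $\sigma=0$. A solution on $[0,T]$ is called \emph{strong} if $\inf\eta>-b$, $\inf c>0$, $\E$ is bounded, and the norms
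\[
\|(m,c-\hat c,u)\|_{H^3(\Om_t)},\quad \|(m_t,c_t,u_t)\|_{H^1(\Om_t)},\quad \|p\|_{H^2(\Om_t)},\quad |\sigma\eta|_{7/2}
\]
belong to $L^2(0,T)$. It is global if this holds for every $T<\infty$.

\medskip\noindent
\textbf{Compatibility conditions.} The data are \emph{compatible} if $\dv u_0=0$, if they satisfy \eqref{bot} and the first two conditions of \eqref{top}, and if $(\D u_0)N$ is parallel to $N$ on the initial surface. These conditions do not involve $\sigma$.

\begin{theorem}\label{t1}
For every $R\ge1$ there are $\va>0$ and $C_R$ with the following property. Let $0\le\sigma\le\sigma_*$, and let the data be compatible and satisfy
\begin{equation}\label{data}
\E_0\le R,\qquad c_0\ge 1/R,\qquad \|m_0\|_{L^2}+\|u_0\|_{L^2}+|\eta_0|_0\le\va .
\end{equation}
Then \eqref{cns}--\eqref{bot} has a unique global strong solution, in both cases (D) and (N). It satisfies $c\ge\frac12\inf c_0$, $\E(t)\to0$ as $t\to\infty$, and
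\begin{equation}\label{main}
\begin{split}
\sup_{t>0}\big(\E^2+\|\na p\|_{L^2(\Om_t)}^2\big)+\int_0^\infty\Big(&\|u\|_{H^3(\Om_t)}^2+\|(\na m,\na_0c)\|_{H^2(\Om_t)}^2+\|\na p+m\na\Phi\|_{H^1(\Om_t)}^2\\
&+|\na_0\eta|_1^2+|\sigma\na_0\eta|_{5/2}^2\Big)\,dt\le C_R\,\E_0^2 .
\end{split}
\end{equation}
In case (D) the integrand may also include $\|(m,c-\hat c)\|_{H^3(\Om_t)}^2+\|\na p\|_{H^1(\Om_t)}^2$.
\end{theorem}

\begin{theorem}\label{t2}
The solutions of Theorem \ref{t1} have the following properties, with constants that may depend on the data.
\begin{enumerate}
\item[(i)] If $m_0\ge0$, then $m\ge0$. In case (D), $\|(m,c-\hat c)\|_{L^2(\Om_t)}\le Ce^{-\nu t}$.
\item[(ii)] In case (N), let $0\le m_0\in L^1$ and $m_0\not\equiv0$. Then $\int_{\Om_t}m$ is constant and
\[
\nu(1+t)^{-1/2}\le\|m\|_{L^2(\Om_t)}\le\|(m,c-\hat c)\|_{L^2(\Om_t)}\le C(1+t)^{-1/2}.
\]
\item[(iii)] Let the data satisfy \eqref{data} for $\sigma=\sigma_*$. Transfer the solution with surface tension $\sigma$ to $\Om$ as in Section \ref{s3}. Then for every $T$
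\[
\sup_{t\le T}\big(\|(m^\sigma-m^0,c^\sigma-c^0,u^\sigma-u^0)\|_0+|\eta^\sigma-\eta^0|_{1/2}\big)\le C(T)\,\sigma .
\]
\end{enumerate}
\end{theorem}

The threshold $\va$ cannot be chosen independently of $R$.

\begin{theorem}\label{t3}
Let $\sigma\ge0$ and $\va>0$. There are smooth compatible data with $m_0=0$, $c_0=\hat c$, $\E_0<\infty$ and $\|u_0\|_{L^2}+|\eta_0|_0\le\va$ for which no strong solution exists on $[0,\va]$.
\end{theorem}

\begin{rem}
Take case (D), $\chi=1/c$, $f=c$ and a fixed $\sigma>0$. Since $c$ stays in a compact subset of $(0,\infty)$, the norms of $c-\hat c$ and $\ln(c/\hat c)$ are comparable. So Theorems \ref{t1} and \ref{t2} contain \cite[Theorems 2.1 and 2.2]{Hou}, and no result of \cite{Hou} is used in the proofs. By Theorem \ref{t2}(ii), the bound for $\int_0^\infty\|m\|_{L^2}^2dt$ obtained there is false in case (N).
\end{rem}

\begin{rem}
For $m_0=0$, $c_0=\hat c$ and $\sigma=0$, Theorem \ref{t1} lowers the regularity in the three-dimensional existence theorem of \cite{Wang} to $H^2\times H^{5/2}$. It also shows that the highest norm of $\eta$ tends to zero. Theorem \ref{t3} concerns surfaces that are graphs and does not assert that the velocity becomes singular; for splash singularities see \cite{CCFGG,CS}. We do not treat large cell densities, or general potentials in case (N).
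\end{rem}

We now describe the proof. The surface obeys an equation
\[
\eta_t+u'\cdot\na_0\eta+\rho(D)\eta=r,\qquad \rho(\xi)\asymp|\xi|^2\jp\xi^{-3}(1+\sigma|\xi|^2).
\]
For $\sigma=0$ the damping degenerates at both low and high frequencies. To bound $|\eta|_{5/2}$ we therefore need $r$ to be integrable in time. Three facts provide this.

First, the damping puts $\eta$ in $L^2W^{1,\infty}$. This is an endpoint estimate at both ends of the spectrum (Lemma \ref{lsurf}). Second, the highest derivatives of the flattening map are concentrated near $\G$, so they interact mainly with the trace of $\na u$ (Lemma \ref{lkey}). This trace is integrable in time. Third, the time derivative of the velocity is integrable, as one sees by cutting the force into pieces of unit duration (Lemma \ref{lev}). In case (N) the low frequencies of the vertical mean of $m$ form a second slow mode, which is treated like $\eta$.

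Several ingredients come from earlier work. The flattening and the divergence-free unknown follow Beale \cite{B84}. The better behaviour of $\na u$ on the surface is central in \cite{Wang}. Estimates in $L^1$ in time for each dyadic block, and the splitting of the velocity, are modelled on the work of Danchin \cite{Dan} and Haspot \cite{Has} on compressible flow. The symbol $K$ in Lemma \ref{lS} was studied by Leoni and Tice \cite{LT}. The uniqueness proof uses Alinhac's good unknown \cite{Al}.

Section \ref{s3} fixes the domain, with the computations given in the Appendix. Section \ref{s4} treats the linear problems. Section \ref{s5} gives local existence and uniqueness, and Section \ref{s6} the global estimate. The theorems are proved in Section \ref{s7}.

\section{Transformation to an equilibrium domain}\label{s3}
Fix a smooth function $\zeta$ on $[-b,0]$ that vanishes near $-b$ and has $\zeta(0)=1$. Put
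\[
\bar\eta=\zeta(y)e^{y\jp D}\eta,\qquad\theta(x,y,t)=(x,y+\bar\eta).
\]
Plancherel's theorem gives
\begin{equation}\label{ext}
\|\bar\eta\|_s\ls|\eta|_{s-1/2}\quad(s\ge0),\qquad \big\||y|^{1/2}\na^3\bar\eta\big\|_0\ls|\eta|_2 .
\end{equation}
We work under the condition
\begin{equation}\label{flat}
\sup_t|\eta(t)|_{9/4}\le\delta_0,
\end{equation}
where $\delta_0$ is a small fixed constant. Then $\na\bar\eta$ is small in $H^{7/4}\subset L^\infty\cap W^{1,3}$, and $\theta:\Om\to\Om_t$ is a diffeomorphism. Composition with $\theta$ preserves $H^2$ norms up to a fixed factor. It preserves $H^3$ norms up to a factor depending on $|\eta|_{5/2}$. Set
\[
\Theta=I+e_3\otimes\na\bar\eta,\quad J=1+\pa_3\bar\eta,\quad B=J\Theta^{-1},\quad Q=B^{-1},\quad M=J^{-1}\Theta^T\Theta,\quad A=\Theta^{-1}\Theta^{-T}.
\]
From now on $m,c,u,p$ denote the compositions with $\theta$, except in integrals over $\Om_t$, and $\E$ is measured on $\Om$. We write $k=c-\hat c$, $\Psi=(\na\Phi)\circ\theta$, $\beta=\Theta^{-1}(u-\bar\eta_te_3)$ and $v=Bu$. Then $u=v+\RR(\eta,u)$, where
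\begin{equation}\label{R}
\RR(\eta,u)=(u\cdot\na\bar\eta)e_3-\pa_3\bar\eta\,u,\qquad
\dv\RR(\eta,u)=\pa_3u\cdot\na\bar\eta-\pa_3\bar\eta\,\dv u .
\end{equation}
Note that $\dv\RR$ contains no second derivative of $\bar\eta$.

The fluid equations become
\begin{equation}\label{fl}
\left\{\begin{array}{ll}
Mv_t-\dv(\D u+\T)+\na p=F,\quad \dv v=0&\text{in }\Om,\\
pe_3-(\D u+\T)e_3=(L\eta-\kappa)e_3,\quad \eta_t=v_3&\text{on }\G,\\
v=0&\text{on }S_B .
\end{array}\right.
\end{equation}
Here $F=F_0-m\Theta^T\Psi$ and, with $\Sigma=(\na u\,\Theta^{-1}+\Theta^{-T}\na u^T)B^T$,
\begin{gather*}
\T=Q^T\Sigma-\D u,\qquad F_0=-\sum_i(\pa_iQ^T)\Sigma e_i-M\RR(\eta_t,u)-\Theta^T(\beta\cdot\na u),\\
\kappa=\sigma\na_0\cdot h(\na_0\eta),\qquad h(z)=\big((1+|z|^2)^{-1/2}-1\big)z .
\end{gather*}
The other two equations become
\begin{equation}\label{ch}
m_t-\dv(\na m+G_1)=g_1,\qquad k_t-\dv(\na k+G_2)=g_2-mf(c),
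\end{equation}
where
\begin{align*}
G_1&=(A-I)\na m-m\chi(c)A\na k,& g_1&=\na\ln J\cdot(\na m+G_1)-\beta\cdot\na m,\\
G_2&=(A-I)\na k,& g_2&=\na\ln J\cdot A\na k-\beta\cdot\na k .
\end{align*}
On $\G$ we have $(\na m+G_1)\cdot e_3=0$ and $k=0$. On $S_B$ we have $(\na k+G_2)\cdot e_3=0$, together with $m=0$ in case (D) and $(\na m+G_1)\cdot e_3=0$ in case (N).

\section{Solvability of the linear systems}\label{s4}
We use the norms
\begin{align*}
\|g\|_{X^s}&=\|g\|_{L^2H^s}+\|g\|_{L^\infty H^{s-1}}+\|g_t\|_{L^2H^{s-2}}\qquad(s=1,2,3),\\
\|\kappa\|_{X_\G}&=\|\kappa\|_{L^2H^{3/2}}+\|\kappa\|_{L^\infty H^{1/2}}+\|\kappa_t\|_{L^2H^{-1/2}},\\
\|\eta\|_{Z'}&=\|\eta\|_{L^\infty H^2}+\sqrt\sigma\|\eta\|_{L^\infty H^3}+\sigma\|\na_0\eta\|_{L^2H^{5/2}}+\|\eta_t\|_{(L^2\cap L^\infty)H^{3/2}}+\|\eta_{tt}\|_{L^2H^{1/2}},\\
\|\eta\|_Z&=\|\eta\|_{Z'}+\|\eta\|_{L^\infty H^{5/2}},\qquad \|a\|_W=\|a\|_{L^\infty H^2}+\|a_t\|_{L^2H^1},
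\end{align*}
and the weaker norms $\|a\|_\circ=\|a\|_{L^\infty H^{7/4}}$ and $\|g\|_*=\|g\|_\circ+\|g\|_{L^2H^{11/4}}$. By \eqref{ext}, $\|(\na\bar\eta,\bar\eta_t)\|_W\ls\|\eta\|_Z$. Under \eqref{flat}, strong solutions correspond to solutions of \eqref{fl}--\eqref{ch} with $u,m,k\in X^3$, $\eta\in Z$, $p\in L^2H^2$ and $\inf c>0$.

For $s=2,3$, functions in $X^s$ are continuous in $H^{s-1}$, and
\begin{equation}\label{trace}
\|g\|_{L^\infty H^{s-1}}\ls\inf_t\|g(t)\|_{s-1}+\|g\|_{L^2H^s}+\|g_t\|_{L^2H^{s-2}} .
\end{equation}
To see this, extend $g$ to $\R^3$ and differentiate its squared $H^{s-1}$ norm. It follows that $\sum_n\|g\|_{X^s(I_n)}^2\asymp\|g\|_{X^s}^2$.

The first linear problem is
\begin{equation}\label{heat}
\phi_t-\dv(\na\phi+G)=g,\qquad\phi(0)=\phi_0,
\end{equation}
with either $\phi=0$ or $(\na\phi+G)\cdot e_3=0$ on each of $\G$ and $S_B$. Let $\PP\phi=(b^{-1}\int_{-b}^0\phi\,dy)^\flat$. We speak of the \emph{coercive case} if one boundary condition is $\phi=0$, or if $\PP\phi\equiv0$. In this case $\|\pa\phi\|_0\ls\|\na\pa\phi\|_0$ for $\pa\in\{1,\pa_t,\pa_1,\pa_2\}$.

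\begin{prop}\label{pheat}
Let $G\in X^2$, $g\in X^1$ and $\phi_0\in H^2$, and let the boundary conditions hold at $t=0$. Then \eqref{heat} has a unique solution in $X^3$. If $T\le1$, or in the coercive case,
\begin{equation}\label{h1}
\|\phi\|_{X^3}+\|\phi_t\|_{L^\infty L^2}\ls\|\phi_0\|_2+\|G\|_{X^2}+\|g\|_{X^1}.
\end{equation}
In the coercive case we also have, for $\pa\in\{1,\pa_t,\pa_1,\pa_2\}$,
\begin{align}
\|\phi\|_{L^\infty L^2}+\|\phi\|_{L^2H^1}&\ls\|\phi_0\|_0+\|(G,g)\|_{L^2L^2},\label{h2}\\
\|\pa\phi\|_{\ell^1H^1}&\ls\|\pa\phi(0)\|_0+\|\pa G\|_{\ell^1L^2}+\|\pa g\|_{\ell^1H^{-1}}.\label{h3}
\end{align}
\end{prop}

The second linear problem is \eqref{fl} with given $\T\in X^2$, $F\in X^1$, $\kappa\in X_\G$, and with
\begin{equation}\label{lin}
u=v+\RR(\eta,\tilde u),\qquad (u,\eta)(0)=(u_0,\eta_0).
\end{equation}
Here $\tilde u\in X^3$ is given. The matrix $M$ is formed from a given $\tilde\eta$ with $|\tilde\eta|_{9/4}+|\tilde\eta_t|_{1/2}\le\delta_0$. For small $\delta_0$ this implies
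\begin{equation}\label{M}
\tfrac12\le M\le2,\qquad\|Mz\|_1\ls\|z\|_1,\qquad |(M_tz,z)|\le\|M_t\|_0\|z\|_{L^4}^2\le\tfrac12[z,z]\qquad(z\in V).
\end{equation}
We assume that $u_0\in H^2$, $\eta_0\in H^{5/2}$, $\sqrt\sigma\eta_0\in H^3$, that $v_0=u_0-\RR(\eta_0,\tilde u(0))$ lies in $V$, and that $(\D u_0+\T(0))e_3$ is vertical on $\G$. Put
\begin{align*}
\K_0&=\|u_0\|_2+|\eta_0|_2+\sqrt\sigma|\eta_0|_3+\|\T\|_{X^2}+\|F\|_{X^1}+\|\kappa\|_{X_\G},\\
\Q&=\|\tilde u\|_*\|\eta\|_Z+\|\tilde u\|_{X^3}\|\eta\|_{L^\infty H^{9/4}},\qquad\K=\K_0+\Q .
\end{align*}

\begin{prop}\label{pfluid}
(i) For any $T$, a solution of \eqref{fl}, \eqref{lin} with $u\in X^3$ and $\eta\in Z$ satisfies
\[
\|u\|_{X^3}+\|\eta\|_{Z'}+\|v_t\|_{L^\infty L^2}\ls\K,\qquad\|\eta\|_{L^\infty H^{5/2}}\ls|\eta_0|_{5/2}+\sqrt T\,\K .
\]
(ii) If $T\le1$ and $\|\tilde u\|_*+T^{1/4}\|\tilde u\|_{X^3}$ is below a fixed constant, there is exactly one such solution. It has $p\in L^2H^2$ and
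\[
\|u\|_{X^3}+\|\eta\|_Z\ls\K_0+|\eta_0|_{5/2}+\|\tilde u\|_{X^3}|\eta_0|_{9/4}.
\]
\end{prop}

\subsection{Preliminaries}
\begin{lemma}\label{lprod}
On any time interval, and for $s=1,2$,
\begin{gather}
\|ag\|_{X^s}\ls\|a\|_W\|g\|_{X^s},\qquad\|g\na a\|_{X^1}\ls\|a\|_W\|g\|_{X^2},\label{P1}\\
\|a\na g\|_{X^2}+\|\na a\na g\|_{X^1}+\|g\na a\|_{X^1}+\|ag\|_{H^1_tH^1}\ls\|a\|_\circ\|g\|_{X^3}+\|a\|_W\|g\|_*,\label{P2}\\
\|a\na g\|_{X^2}\ls\big(\|a\|_*+\|a_t\|_{L^2H^{1/2}}\big)\|g\|_{X^3}.\label{P3}
\end{gather}
\end{lemma}
\begin{proof}
At a fixed time, the H\"older and Sobolev inequalities and duality give
\begin{gather*}
\|ag\|_1+\|g\na a\|_0\ls\|a\|_{7/4}\|g\|_1,\qquad \|ag\|_{-1}\ls\|a\|_{7/4}\|g\|_{-1},\\
\|ag\|_0\ls\|a\|_{1/2}\|g\|_1,\qquad\|ag\|_{-1}\ls\|a\|_{1/2}\|g\|_0,\\
\|ag\|_2+\|g\na a\|_1\ls\|a\|_{7/4}\|g\|_2+\min\{\|a\|_2\|g\|_{7/4},\ \|a\|_{5/2}\|g\|_1\}.
\end{gather*}
Expand the time derivatives. Each term is then bounded by one of these inequalities or by $H^{7/4}\subset L^\infty$, with one factor taken in $L^\infty$ in time.
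\end{proof}

The same inequalities show that $W$ is an algebra. If $\Xi\in C^3$ and $\Xi(0)=0$, the usual composition estimates give $\|\Xi(a)\|_W\le C(\|a\|_W)\|a\|_W$ and $\|\Xi(a)\|_\circ\le C(\|a\|_W)\|a\|_\circ$.

The following quantity will be square integrable in time:
\[
\omega(\eta)=\sum_{j\in\mathbb Z}2^j\jp{2^j}|\Delta_j\eta|_0,\qquad \|\eta\|_{W^{1,\infty}}+|\na_0\eta|_1\ls\omega(\eta)\ls|\eta|_{9/4}.
\]

\begin{lemma}\label{lkey}
Assume \eqref{flat}, and let $a=\Xi(\na\bar\eta)$ with $\Xi$ smooth and $\Xi(0)=0$. Then
\begin{align}
\|ag\|_s+\|g\na a\|_{s-1}&\ls\omega(\eta)\|g\|_s\qquad(s=0,1),\label{k1}\\
\|ag\|_2+\|g\na a\|_1&\ls(1+|\eta|_{5/2})\,\omega(\eta)\|g\|_2+|\eta|_{5/2}\|g\|_{L^\infty(\G)}.\label{k2}
\end{align}
\end{lemma}
\begin{proof}
Since $\int\jp\xi|\hat\eta|\,d\xi\ls\omega$, we have $\|\na\bar\eta\|_{L^\infty}+\|\overline{\eta^\flat}\|_{W^{3,\infty}}\ls\omega$. By \eqref{ext},
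\[
\|\na^2\overline{\eta^\sharp}\|_{L^3}+\big\||y|^{1/2}\na^3\overline{\eta^\sharp}\big\|_0\ls|\eta^\sharp|_2\ls\omega .
\]
Hence $\|a\|_{L^\infty}+\|\na a\|_{L^3+L^\infty}\ls\omega$, which gives \eqref{k1}. For \eqref{k2} it remains to bound $g\na^2a$ in $L^2$. The part $|\na^2\bar\eta|^2g$ contributes at most $C\omega|\eta|_{5/2}\|g\|_{L^\infty}$. The part $g\na^3\overline{\eta^\flat}$ contributes at most $C\omega\|g\|_0$. For $g\na^3\overline{\eta^\sharp}$ use the last display and the bound
$|g(x,y)|\le\|g\|_{L^\infty(\G)}+C|y|^{1/2}\|g\|_2$, which follows from $H^2\subset C^{1/2}$.
\end{proof}

We use the following classical result (see \cite[Lemma 3.3]{B81} and \cite[Section 3]{GT1}). For $F\in H^1$, $d\in H^2$ and $G\in H^{3/2}(\G)$, the Stokes problem
\[
-\dv\D z+\na q=F,\quad\dv z=d\ \text{ in }\Om,\qquad(qI-\D z)e_3=G\ \text{ on }\G,\qquad z=0\ \text{ on }S_B
\]
has a unique solution, and
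\begin{equation}\label{stokes}
\|z\|_3+\|q\|_2\ls\|F\|_1+\|d\|_2+|G|_{3/2}.
\end{equation}
By Korn's inequality $z$ is also the only weak solution in $H^1$. We write $z=\St(F,d,G)$ and $S[g]=\St(0,0,ge_3)$. These operators commute with horizontal Fourier multipliers.

\begin{lemma}\label{lS}
(i) On $\G$ we have $S[g]_3=-K(D)g$, with $K(\xi)\asymp|\xi|^2\jp\xi^{-3}$. Moreover $\|S[g]\|_3\ls|\na_0g|_{1/2}$ and $|\na_0g^\flat|_0\ls\|S[g]\|_1$.

(ii) If $z=\St(F,0,ge_3)$, then
\[
|\Delta_jz_3|_{5/2}+2^{|j|/2}\|\na\Delta_jz\|_{L^\infty(\G)}\ls\min\{2^j,1\}\|\Delta_jz\|_3 .
\]
\end{lemma}
\begin{proof}
(i) We have $[S[g],\varphi]=-(g,\varphi_3)_\G$ for $\varphi\in V$. So $g\mapsto-S[g]_3|_\G$ is bounded, symmetric and translation invariant on $L^2$. It is therefore a multiplier $K(D)$, and
\[
(K(D)g,g)=[S[g],S[g]]=\sup_{\varphi\in V}\frac{(g,\varphi_3)_\G^2}{[\varphi,\varphi]} .
\]
The trace theorem and the identity $\varphi_3|_\G=-\na_0\cdot\int_{-b}^0\varphi'dy$ give $\big||D|^{-1}\varphi_3\big|_{3/2}\ls\|\varphi\|_1$. Conversely, $\varphi=(-\na_0\Delta_0^{-1}\pa_3\bar\phi,\bar\phi)$ lies in $V$, has $\varphi_3|_\G=\phi$, and satisfies $\|\varphi\|_1\ls\big||D|^{-1}\phi\big|_{3/2}$. This proves the bounds for $K$, and with them the last inequality of (i). Subtracting $g^\flat$ from the pressure shows that $S[g^\flat]=\St(-\na_0g^\flat,0,0)$. Now \eqref{stokes} gives the bound for $\|S[g]\|_3$.

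(ii) The first term is bounded by the trace theorem and the same identity for $z_3|_\G$. On $\G$ we have $\pa_3z'=-\na_0z_3$ and $\pa_3z_3=-\na_0\cdot z'$. So Bernstein's inequality gives $\|\na\Delta_jz\|_{L^\infty(\G)}\ls4^j\jp{2^j}^{-5/2}\|\Delta_jz\|_3$.
\end{proof}

\subsection{Solvability of the parabolic problem}
\begin{proof}[Proof of Proposition \ref{pheat}]
Use Galerkin's method with $\phi_0$ in the span of the basis. Integration by parts at $t=0$ gives $\|\phi_t(0)\|_0\ls\|\phi_0\|_2+\|G(0)\|_1+\|g(0)\|_0$. For $\pa=1$ and $\pa=\pa_t$ we have
\[
\frac d{dt}\|\pa\phi\|_0^2+\nu\|\pa\phi\|_1^2\le C\Upsilon^2+C\|\pa\phi\|_0^2,\qquad \Upsilon=\|\pa G\|_0+\|\pa g\|_{-1}.
\]
This yields a unique solution in $H^1_tH^1$. Elliptic regularity gives $\|\phi\|_3\ls\|\phi\|_1+\|\phi_t\|_1+\|G\|_2+\|g\|_1$, so $\phi\in X^3$ by \eqref{trace}.

The solution satisfies the displayed inequality for all four choices of $\pa$. In the coercive case its last term can be omitted. This proves \eqref{h1} and \eqref{h2}. It also gives
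\[
\|\pa\phi(n+1)\|_0\le e^{-\nu/2}\|\pa\phi(n)\|_0+C\|\Upsilon\|_{L^2(I_n)},\qquad
\|\pa\phi\|_{L^2(I_n;H^1)}\ls\|\pa\phi(n)\|_0+\|\Upsilon\|_{L^2(I_n)}.
\]
Summing over $n$ proves \eqref{h3}.
\end{proof}

\subsection{Solvability of the fluid problem}
We first study the weak problem
\begin{equation}\label{ev}
(Mv_t,\varphi)+[v,\varphi]+(L\eta,\varphi_3)_\G=\jp{\F,\varphi},\qquad\eta_t=v_3|_\G,\qquad(v,\eta)(0)=(v_0,\eta_0).
\end{equation}
Here $\varphi$ ranges over the elements of $V$ with bounded horizontal spectrum. Define
\[
\|\F\|_{\mathcal M}=\inf\sum_{n\ge0}\big(\|\F^n\|_{L^2V'}+\|\jp{t-n}\pa_t\F^n\|_{L^2V'}\big),
\]
where the infimum is over finite sums $\F=\sum\F^n$ with $\F^n=0$ on $[0,n-1]$ for $n\ge1$. The partition of unity $\psi_n(t)=(1-|t-n|)_+$ shows that
\begin{equation}\label{mol}
\|\F\|_{\mathcal M}\ls\|\F\|_{\ell^1V'}+\|\F_t\|_{\ell^1V'}.
\end{equation}

\begin{lemma}\label{lev}
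Let $\F\in H^1_tV'$, $v_0\in V$ and $\eta_0\in H^2$. Suppose that $\|v_0\|_0+|\eta_0|_1+|v_{03}|_1\le\alpha$ and
\[
|\jp{\F(0),\varphi}-[v_0,\varphi]-(L\eta_0,\varphi_3)_\G|\le\alpha\|\varphi\|_0\qquad(\varphi\in V).
\]
Then \eqref{ev} has a unique solution with $v\in H^1_tV$, and
\begin{align}
\|v\|_{H^1_tH^1}+\|(v,v_t)\|_{L^\infty L^2}+\|(\eta,\eta_t)\|_{L^\infty L^2}&\ls\alpha+\|\F\|_{H^1_tV'},\label{e1}\\
\|v_t\|_{L^1H^1}&\ls\alpha+\|\F\|_{\mathcal M}.\label{e2}
\end{align}
\end{lemma}
\begin{proof}
Use Galerkin's method in $\{\varphi\in V:\varphi_3|_\G\in H^1\}$, with $v_0$ in the span of the basis. Then $\|v_t(0)\|_0\le2\alpha$. Write $z=v_t$ and $|\eta|_L^2=\gamma|\eta|_0^2+\sigma|\na_0\eta|_0^2$. The differentiated equation is
\begin{equation}\label{evt}
((Mz)_t,\varphi)+[z,\varphi]+(L\eta_t,\varphi_3)_\G=\jp{\F_t,\varphi}.
\end{equation}
Test \eqref{ev} with $v$ and \eqref{evt} with $z$. By \eqref{M}, with $E=(Mz,z)+|\eta_t|_L^2$,
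\[
\frac d{dt}\big((Mv,v)+|\eta|_L^2\big)+\nu\|v\|_1^2\le C\|\F\|_{V'}^2,\qquad E'+\nu\|z\|_1^2\le C\|\F_t\|_{V'}^2 .
\]
This gives \eqref{e1} and existence. For uniqueness, test the homogeneous problem with $\mathbf 1_{|D|\le n}v$, integrate in time, drop the nonnegative surface term and let $n\to\infty$.

We next prove the weighted bound
\begin{equation}\label{e3}
\|\jp tv_t\|_{L^2H^1}\ls\alpha_1:=\alpha+\|\F\|_{L^2V'}+\|\jp t\F_t\|_{L^2V'} .
\end{equation}
It suffices to do so for the Galerkin solutions. Let $Y^2=\sup t^2E+\|tz\|_{L^2H^1}^2$. Multiplying the inequality for $E$ by $t^2$ gives $Y^2\ls\alpha_1^2+\int tE\,dt$. By \eqref{e1}, $\int t(Mz,z)\,dt\ls\alpha_1Y$. Testing \eqref{evt} with $tv$ gives
\[
\int_0^Tt|\eta_t|_L^2dt=-T(Mz,v)(T)+\int_0^T\big((Mz,v)+t(Mz,z)-t[z,v]+t\jp{\F_t,v}\big)dt\ls\alpha_1(\alpha_1+Y).
\]
Hence $Y\ls\alpha_1$, and \eqref{e3} follows.

Finally let $\F=\sum\F^n$. By uniqueness $v=\sum v^n$, where $v^n$ has force $\F^n$, $v^0$ carries the initial data, and $v^n=0$ on $[0,n-1]$ for $n\ge1$. Apply \eqref{e3} to each $v^n$ from its starting time. Since $\|v^n_t\|_{L^1H^1}\ls\|\jp{t-n}v^n_t\|_{L^2H^1}$, we obtain \eqref{e2}.
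\end{proof}

We turn to the surface. Put
\[
\rho(\xi)=K(\xi)(\gamma+\sigma|\xi|^2),\qquad \rho_j^0=4^j\jp{2^j}^{-3}\le1,\qquad\rho_j=\rho_j^0(1+\sigma4^j).
\]
Let $P$ be the identity or a standard even mollifier on $\R^2$.

\begin{lemma}\label{lsurf}
Let $U\in L^2H^{5/2}$, and let $\eta\in H^1_tL^2\cap L^\infty H^{5/2}$ solve $\eta_t+U\cdot\na_0P^2\eta+\rho(D)\eta=r$. Put $y_j=\jp{2^j}^{5/2}|\Delta_j\eta|_0$ and
\[
\mathsf c=\|\na_0U\|_{L^\infty}|\eta|_{5/2}+|U|_{5/2}\|\na_0\eta\|_{L^\infty},\qquad
\mathcal A_q=\Big(\sum_j\|\Delta_jr\|_{L^qH^{5/2}}^2\Big)^{1/2}+\|\mathsf c\|_{L^q}.
\]
Then, uniformly in $P$,
\begin{align}
\sum_j\big(\|y_j\|_{L^\infty}^2+\rho_j^2\|y_j\|_{L^1}^2\big)+\sum_n\sup_{I_n}\omega(\eta)^2&\ls|\eta_0|_{5/2}^2+\mathcal A_1^2,\label{su1}\\
\sum_j\big(\rho_j\|y_j\|_{L^\infty}^2+\rho_j^2\|y_j\|_{L^2}^2\big)&\ls|\eta_0|_2^2+\sigma|\eta_0|_3^2+\mathcal A_2^2.\label{su2}
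\end{align}
If $U=0$, the assumption $\eta\in L^\infty H^{5/2}$ is not needed. If in addition $\eta=\eta^\flat$, then $\rho(D)$ may be replaced by $-\Delta_0$.
\end{lemma}
By Minkowski's inequality, the first term of $\mathcal A_q$ is at most $C\|r\|_{L^qH^{5/2}}$ for $q=1,2$.
\begin{proof}
We claim that
\begin{equation}\label{ode}
y_j'+\nu\rho_jy_j\le C(|\Delta_jr|_{5/2}+\mathsf c_j),\qquad\sum_j\mathsf c_j(t)^2\le\mathsf c(t)^2 .
\end{equation}
Apply $\Delta_j$ and test with $g=\Delta_j\eta$. For $j<0$ use $|U\cdot\na_0P^2\eta|_0\le|U|_0\|\na_0\eta\|_{L^\infty}$. For $j\ge0$ use the commutator estimate \cite[Lemma 2.100]{BCD}
\[
\Big(\sum_{j\ge0}2^{5j}\big|[\Delta_j,U\cdot\na_0]\phi\big|_0^2\Big)^{1/2}\ls\|\na_0U\|_{L^\infty}|\phi|_{5/2}+|U|_{5/2}\|\na_0\phi\|_{L^\infty}
\]
with $\phi=P^2\eta$. The remaining term is
\[
(U\cdot\na_0P^2g,g)=(U\cdot\na_0Pg,Pg)+([U,P]\cdot\na_0Pg,g).
\]
It is $O(\|\na_0U\|_{L^\infty}|g|_0^2)$, by integration by parts and Friedrichs' commutator lemma. This proves \eqref{ode}.

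Duhamel's formula and Young's inequality now give \eqref{su2} and the bound for the first sum in \eqref{su1}. For the second sum put $y_{j,n}=\sup_{I_n}y_j$. Let $a_j$ be $y_j(0)$ plus the $L^1$ norm of the right side of \eqref{ode}, so that $\sum a_j^2\ls|\eta_0|_{5/2}^2+\mathcal A_1^2$. Duhamel's formula gives $\sup_ny_{j,n}\ls a_j$ and $\rho_j^0\sum_ny_{j,n}\ls a_j$. So if $i,j$ are both negative or both nonnegative,
\[
\sum_n(\rho_i^0\rho_j^0)^{1/2}y_{i,n}y_{j,n}\ls a_ia_j\min\{\rho_i^0/\rho_j^0,\ \rho_j^0/\rho_i^0\}^{1/2}\ls2^{-|i-j|/2}a_ia_j .
\]
Since $\omega(\eta)=\sum_j(\rho_j^0)^{1/2}y_j$, we finish by summing over $i,j$ in each of the two ranges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pfluid}]
(i) We prove the estimate with $\RR=\RR(P^2\eta,\tilde u)$ in \eqref{lin}, uniformly in $P$. By \eqref{R} and \eqref{P2},
\begin{equation}\label{Rest}
\|\RR\|_{H^1_tH^1}+\|\dv\RR\|_{L^2H^2}\ls\Q .
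\end{equation}
The pair $(v,\eta)$ solves \eqref{ev} with
\begin{equation}\label{F}
\jp{\F,\varphi}=(F,\varphi)-(\T+\D\RR,\na\varphi)+(\kappa,\varphi_3)_\G .
\end{equation}
At $t=0$ the compatibility condition gives
\[
\jp{\F,\varphi}-[v,\varphi]-(L\eta,\varphi_3)_\G=(F+\dv(\D u+\T),\varphi)-\big((\D u+\T)_{33}+L\eta-\kappa,\varphi_3\big)_\G .
\]
Also $|v_{03}|_1\ls\|u_0\|_2+\|\tilde u(0)\|_2|\eta_0|_{9/4}$. Since $|\varphi_3|_{-1/2}\ls\|\varphi\|_0$, Lemma \ref{lev} applies with $\alpha\ls\K$. Thus $C\K$ bounds the left side of \eqref{e1}, as well as $\|u\|_{H^1_tH^1}$ and $\|\eta_{tt}\|_{L^2H^{1/2}}$.

Now regard \eqref{fl} as a stationary problem. This gives
\begin{equation}\label{split}
u=S[L\eta]+w,\qquad w=\St\big(F+\dv\T-Mv_t,\ \dv\RR,\ \T e_3-\kappa e_3\big),\qquad\|w\|_{L^2H^3}\ls\K .
\end{equation}
By Lemma \ref{lS}, the kinematic condition becomes
\begin{equation}\label{kin}
\eta_t+\tilde u'\cdot\na_0P^2\eta+\rho(D)\eta=w_3 .
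\end{equation}
In Lemma \ref{lsurf} we have $\mathcal A_2\ls\K$ and $\mathcal A_1\ls\sqrt T\K$. So \eqref{su1} gives the bound in $L^\infty H^{5/2}$, and \eqref{su2} gives
\[
\|\eta^\sharp\|_{L^\infty H^2}+\sqrt\sigma\|\eta^\sharp\|_{L^\infty H^3}+\|L\eta^\sharp\|_{L^2H^{3/2}}\ls\K .
\]
For the low frequencies, Lemma \ref{lS}(i) gives $|\na_0\eta^\flat|_0\ls\|u\|_1+\|w\|_1$. Hence $\|u\|_{L^2H^3}\ls\K$ by \eqref{split}, and $\|u\|_{X^3}\ls\K$ by \eqref{trace}. The remaining norm of $\eta_t$ is controlled by
\[
|\eta_t|_{3/2}=|u_3-\tilde u'\cdot\na_0P^2\eta|_{3/2}\ls\|u\|_2+\|\tilde u\|_{7/4}|\eta|_{5/2}+\|\tilde u\|_2|\eta|_{9/4}.
\]

(ii) Interpolating $\eta-\eta_0$ between $H^{3/2}$ and $H^{5/2}$ gives $|\eta|_{9/4}\le|\eta_0|_{9/4}+CT^{1/4}\|\eta\|_Z$. So the part of $\Q$ containing $\|\eta\|_Z$ can be absorbed in (i). This proves the estimate, and uniqueness follows by linearity.

For existence, let $P$ be a mollifier and keep $v_0$ and $\eta_0$. The initial value of $u$ is then $u_0+r_P$, where $r_P=\RR(P^2\eta_0-\eta_0,\tilde u(0))\to0$ in $H^2$ as $P\to I$. To preserve compatibility, add to $\T$ a tensor $\T_P$ with $\T_P(0)=-\D r_P$ and $\|\T_P\|_{X^2}\ls\|r_P\|_2$. It is obtained by extending $-\D r_P$ to $\R^3$ and applying the heat semigroup. We have
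\[
\|\RR\|_1+\|\RR_t\|_1\le C_P(|\eta|_0+|\eta_t|_0)(\|\tilde u\|_1+\|\tilde u_t\|_1).
\]
So the Galerkin construction of Lemma \ref{lev}, together with Gronwall's inequality, solves \eqref{ev}, \eqref{F} with $v\in H^1_tV$.

Since $P^2\eta$ is smooth, the function $w$ in \eqref{split} lies in $L^2H^3$. After applying any cutoff $\mathbf 1_{|D|\le n}$, uniqueness for the Stokes problem gives $u=S[L\eta]+w$ and \eqref{kin}. The transport term lies in $L^2H^{5/2}$. Hence Lemma \ref{lsurf} with $U=0$, followed by the argument of (i), shows that $u\in X^3$ and $\eta\in Z$. The pressure is supplied by \eqref{stokes}. The estimate just proved is uniform in $P$, so a weak limit as $P\to I$ solves the problem.
\end{proof}

\section{Local solutions of the nonlinear problem}\label{s5}
\begin{prop}\label{ploc}
For every $R\ge1$ there are $\va_*,\tau\in(0,1]$ and $\La_*$ with the following property. Compatible data satisfying \eqref{data} with $\va=\va_*$ generate a strong solution on $[0,\tau]$. It satisfies \eqref{flat}, $c\ge1/(2R)$ and $\|(u,m,k)\|_{X^3}+\|\eta\|_Z\le\La_*$.
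\end{prop}

\begin{prop}\label{puniq}
Let $(u,\eta,m,k)$ and $(\tilde u,\tilde\eta,\tilde m,\tilde k)$ be strong solutions on $[0,T]$ with the same data, with surface tensions $\sigma$ and $\tilde\sigma$, and both satisfying \eqref{flat}. If $\sigma=\tilde\sigma$, they coincide. If $\tilde\sigma=0$, then
\[
\|(u-\tilde u,m-\tilde m,k-\tilde k)\|_{L^\infty L^2}+\|\eta-\tilde\eta\|_{L^\infty H^{1/2}}\le C'\sigma .
\]
Here $C'$ depends only on $T$, on the second solution, and on a bound for $\|(u,m,k)\|_{X^3}+\|\eta\|_Z+\sup1/c$.
\end{prop}

\subsection{Estimates on nonlinear terms}
Put $\La_1=\|u\|_{X^3}+\|\eta\|_Z$ and $\delta=\|\eta\|_{L^\infty H^{9/4}}+\|\eta_t\|_{L^\infty H^{5/4}}+\|u\|_\circ$.

\begin{lemma}\label{lnl}
Assume \eqref{flat} and $\La_1+\|c-\hat c\|_W+\sup1/c\le\La$. Then, on any time interval,
\begin{align}
\|\T\|_{X^2}+\|F_0\|_{X^1}+\|\kappa\|_{X_\G}&\le C(\La)(\delta+\|u\|_*)\La_1,\label{n1}\\
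\|G_1\|_{X^2}+\|g_1\|_{X^1}&\le C(\La)\big[\delta\|m\|_{X^3}+(\|m\|_*+\|m_t\|_{L^2H^{1/2}})(\La_1+\|k\|_{X^3})\big],\label{n2}\\
\|G_2\|_{X^2}+\|g_2\|_{X^1}&\le C(\La_1)(\delta\|k\|_{X^3}+\|k\|_*),\qquad\|(G_2,g_2)\|_{L^2L^2}\ls\delta\|k\|_{X^3},\label{n3}\\
\|m\Theta^T\Psi\|_{X^1}+\|mf(c)\|_{X^1}&\le C(\La)\|m\|_{X^2}.\label{n4}
\end{align}
The relation $k=c-\hat c$ is not used here.
\end{lemma}
\begin{proof}
By \eqref{P1}, factors that are a constant plus an element of $W$ can be disregarded. This covers $\chi(c)$, $f(c)$ and the smooth functions of $\na\bar\eta$. Up to such factors, $\T$, $F_0$, $G_2$, $g_2$ and the parts of $G_1,g_1$ without $\chi$ are sums of the products in \eqref{P2}. In these, $g\in\{u,m,k\}$, and $a$ is $u$, $\bar\eta_t$ or a smooth function of $\na\bar\eta$ vanishing at $0$. The terms containing $m\na k$ are bounded by \eqref{P3} and \eqref{P1}. The second bound in \eqref{n3} follows from \eqref{k1}.

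For the curvature, the tame product and composition estimates and \eqref{k1} give
\begin{equation}\label{kap}
|\kappa|_s\ls\sigma\omega(\eta)|\na_0\eta|_{s+1}\ \ (s=\tfrac12,\tfrac32),\qquad
|\kappa_t|_{-1/2}\ls\|h'(\na_0\bar\eta)\na_0\bar\eta_t\|_1\ls\omega(\eta)|\eta_t|_{3/2}.
\end{equation}
Finally, \eqref{Phi} shows that $\Psi$ is bounded in $W^{1,\infty}$ and that $\|\Psi_t\|_{L^2L^2}\ls1+\La_1$. Since $\|m\Psi_t\|_{-1}\ls\|m\|_1\|\Psi_t\|_0$, this gives \eqref{n4}.
\end{proof}

\subsection{Proof of Proposition \ref{ploc}}
Let $\mathcal C$ be the set of $(u,\eta,m,k)$ on $[0,\tau]$ that take the given initial values and satisfy
\[
|\eta_t(0)|_0\le|v_{03}|_0,\qquad\|(u,m)\|_{X^3}+\|m_t\|_{L^\infty L^2}+\|\eta\|_Z\le R_1,\qquad\|k\|_{X^3}\le R_2 .
\]
It is nonempty if $R_1,R_2\ge CR$. Indeed, take $\eta=e^{-(t\sigma|D|)^2}\eta_0$, and apply the heat semigroup of $\R^3$ to extensions of the other data. The set $\mathcal C$ is convex and weakly compact in the separable Hilbert space given by $L^2H^3\cap H^1_tH^1$ for $u,m,k$ and by $H^2(0,\tau;H^{1/2})$ for $\eta$.

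Fix $R_1,R_2$ and let $\va_*,\tau\to0$. Integration in time shows that $u,m,\eta,\eta_t$ and $k-k_0$ tend to zero in $L^\infty L^2$, uniformly on $\mathcal C$. Also $m_t\to0$ in $L^2L^2$. By interpolation,
\[
\delta+\|u\|_*+\|m\|_*+\|m_t\|_{L^2H^{1/2}}\to0,
\]
and eventually $\|k\|_*\le CR$ and $c\ge1/(2R)$.

Given an element of $\mathcal C$, let $\tilde u$ be its velocity, and form from it $M,\T,F,\kappa,G_i,g_i$ and $mf(c)$. Solve the resulting linear problems by Propositions \ref{pheat} and \ref{pfluid}(ii). Their compatibility conditions involve only the initial data, and they hold by assumption. By Lemma \ref{lnl}, the new functions satisfy the two norm bounds defining $\mathcal C$ with right sides $CR+o(1)$ and $C(R_1)R+o(1)$. Choose $R_1$, then $R_2$, then $\va_*$ and $\tau$. We obtain a map of $\mathcal C$ into itself.

This map is weakly continuous. Along a weakly convergent sequence in $\mathcal C$, the Aubin-Lions lemma shows that $u,m,k,\bar\eta,\na\bar\eta,\bar\eta_t$ converge in $C([0,\tau];H^{7/4})$ on bounded subsets of $\Om$. Every product in the weak form of the linear problems then has at most one factor that converges only weakly. So every weak limit of the images solves the limiting linear problems, and these have a unique solution. The Schauder-Tychonoff theorem gives a fixed point, which is the required solution. \qed

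\subsection{Proof of Proposition \ref{puniq}}
A dot denotes a difference, as in $\dot u=u-\tilde u$. In this proof constants depend on the solutions, and $a(t)\ge1$ denotes functions in $L^2(0,T)$. Put
\[
r=\overline{\dot\eta}\,(\pa_3\tilde u-e_3\dv\tilde u),\qquad z=B\dot u-r,\qquad\psi=Qz=\dot u-Qr .
\]
We have $B\dot u=\dot v+\RR(\dot\eta,\tilde u)$, and $\dv r=\dv\RR(\dot\eta,\tilde u)$ by \eqref{R}. Hence $z\in V$, and on $\G$
\begin{equation}\label{dk}
\dot\eta_t+\na_0\cdot(\dot\eta\tilde u')=z_3=\psi\cdot N .
\end{equation}
Let $Y=\|(\psi,\dot m,\dot k)\|_0+|\dot\eta|_{1/2}$. By \eqref{dk}, $|\dot\eta_t|_{-1/2}\le CY$. So \eqref{ext} and H\"older's inequality give
\[
\|(\dot u,\dot v)\|_0+\|\overline{\dot\eta}\|_1+\|\overline{\dot\eta_t}\|_0\le CY,\qquad\|Qr\|_1+\|(Qr)_t\|_{L^{3/2}}\le aY .
\]
In particular the differences of $J$, $B$, $\Theta$, $A$, $\Psi$, $\chi(c)$, $f(c)$ and $J\beta=v-\bar\eta_te_3$ are $O(Y)$ in $L^2$.

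Each solution satisfies (see \eqref{mom})
\[
\big(J(u_t+\beta\cdot\na u+m\Psi),\psi\big)+(\Sigma-pB^T,\na\psi)+\big((\gamma\eta-\sigma\HH(\eta))N,\psi\big)_\G=0 .
\]
Subtract the two identities. The pressure difference drops out, because $B^T:\na\psi=\dv z=0$. When the difference falls on a coefficient in $\Om$, the term is at most $aY\|\psi\|_1$. Here we use $\tilde u_t\in L^2L^3$ and $\na\tilde u,\tilde p\in L^2L^\infty$. The boundary term containing $\dot N$ obeys the same bound, since $\gamma\tilde\eta-\tilde\sigma\HH(\tilde\eta)\in L^2H^{3/2}$ and $|\dot N|_{-1/2}\le Y$. Korn's inequality and \eqref{flat} give
\begin{equation}\label{u1}
\frac d{dt}\int_\Om J|\psi|^2+\nu\|\psi\|_1^2-2\big(\sigma\HH(\eta)-\tilde\sigma\HH(\tilde\eta),z_3\big)_\G\le a^2Y^2 .
\end{equation}
The scalar equations, tested with $J\dot m$ and $J\dot k$, give in the same way
\[
\frac d{dt}\int_\Om J\dot m^2+\nu\|\na\dot m\|_0^2\le C\|\na\dot k\|_0^2+a^2Y^2,\qquad
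\frac d{dt}\int_\Om J\dot k^2+\nu\|\na\dot k\|_0^2\le a^2Y^2 .
\]
The Fourier transform of $\na_0\tilde u'|_\G$ has $L^1$ norm at most $C\|\tilde u\|_3$. So commuting $\jp D^{1/2}$ with \eqref{dk} gives $\frac d{dt}|\dot\eta|_{1/2}^2\le aY^2+CY\|\psi\|_1$.

If $\tilde\sigma=0$, the curvature term in \eqref{u1} is at most $C\sigma\|\psi\|_1$. Add the four inequalities, with a large weight on the one for $\dot k$. Gronwall's inequality gives $Y\le C'\sigma$. This includes uniqueness for $\sigma=0$.

Let $\sigma=\tilde\sigma>0$. Then $\HH(\eta)-\HH(\tilde\eta)=\na_0\cdot(\mathsf A\na_0\dot\eta)$, where $\mathsf A$ is an average of Hessians of $\sqrt{1+|\cdot|^2}$. It is symmetric and uniformly positive. Both surfaces lie in $L^2H^{7/2}$, and their time derivatives lie in $L^2H^{5/2}$ by the kinematic condition. Thus $\na_0\mathsf A,\mathsf A_t\in L^2L^\infty$. Inserting \eqref{dk} and integrating by parts gives
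\[
2(\mathsf A\na_0\dot\eta,\na_0z_3)\ge\frac d{dt}(\mathsf A\na_0\dot\eta,\na_0\dot\eta)-a|\dot\eta|_1^2 .
\]
Gronwall's inequality now applies to $Y^2+\sigma|\na_0\dot\eta|_0^2$, which therefore vanishes. \qed

\section{Uniform estimates for the nonlinear problem}\label{s6}
We first separate the slow part of the cell density. Put $\mu=0$ in case (D) and $\mu=\PP m$ in case (N). Define
\[
m^\sharp=m-\mu,\qquad k^\sharp=k-\varkappa\mu,\qquad\varkappa(y)=\tfrac12f(\hat c)\,y(y+2b).
\]
Let $g_\mu=0$ in case (D) and $g_\mu=\PP(\na_0\cdot G_1'+g_1)$ in case (N). From \eqref{ch},
\begin{align}
\mu_t-\Delta_0\mu&=g_\mu,\qquad\quad m^\sharp_t-\dv(\na m^\sharp+G_1)=g_1-g_\mu,\label{mu}\\
k^\sharp_t-\dv(\na k^\sharp+G_2)&=g_2-f(\hat c)m^\sharp-m(f(c)-f(\hat c))-\varkappa g_\mu .\label{ks}
\end{align}
Since $\varkappa(0)=\varkappa'(-b)=0$, the boundary conditions are unchanged. Both $m^\sharp$ and $k^\sharp$ fall under the coercive case of Proposition \ref{pheat}.

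For a strong solution on $[0,T]$ put
\begin{gather*}
d_n=\|(u,m^\sharp,k^\sharp)\|_{X^3(I_n)}+\sup_{I_n}\omega(\mu)+\|\mu_t\|_{L^2(I_n;L^2)}+\sigma\|\na_0\eta\|_{L^2(I_n;H^{5/2})},\qquad\omega_n=\sup_{I_n}\omega(\eta),\\
\N=\N(T)=\|\eta\|_Z+\|\mu\|_{L^\infty L^2}+\|\na u\|_{L^1L^\infty(\G)}+\Big(\sum_n(d_n^2+\omega_n^2)\Big)^{1/2}.
\end{gather*}
Then $\sup\E+\|(m,k)\|_W+\|\na k\|_{L^2L^\infty}\ls\N$.

\begin{prop}\label{papr}
For every $R\ge1$ there is $\La_0$ such that for every $\La\ge R$ the following holds when $\va$ is small enough. Let the data satisfy \eqref{data}, and let a strong solution on $[0,T]$ satisfy \eqref{flat}, $\N\le\La$ and $c\ge1/\La$. Then
\[
\N\le\La_0,\qquad\N+\|v_t\|_{L^\infty L^2}\le C(\La)\E_0,\qquad c\ge\tfrac12\inf c_0 .
\]
Moreover $\|(u,m)\|_{L^\infty L^2}+\|\eta\|_{L^\infty H^{9/4}}\to0$ as $\va\to0$. All of this is uniform in $T$ and $\sigma$.
\end{prop}

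In this section $o(1)$ denotes a quantity that tends to zero with $\va$ for fixed $\La$, uniformly in $T$, $\sigma$ and the solution. We write $\er$ for any quantity such that
\[
\er=o(1)\qquad\text{and}\qquad\er\le C(\La)(\E_0+\N^2).
\]
We shall prove that $\N\le C(R)\E_0+\er$.

We also rewrite the buoyancy force. In case (D) put $\mathbf b=\mathbf b_1=-m\Theta^T\Psi$; all terms containing $\mu$ are then absent. In case (N) the force is $-\lambda m(e_3+\na\bar\eta)$. We add to $p$ the function $\lambda\int_0^y(m+\mu\pa_3\overline{\eta^\flat})\,dy'$, which vanishes on $\G$. This replaces the force by $\mathbf b=\lambda y\na_0\mu+\mathbf b_1$, where
\begin{equation}\label{b}
\mathbf b_1=\lambda\int_0^y\na_0m^\sharp dy'-\lambda\mathbf b_2,\qquad
\mathbf b_2=m^\sharp\na\bar\eta+\mu\na\overline{\eta^\sharp}+\mu\na_0\eta^\flat-(\overline{\eta^\flat}-\eta^\flat)\na_0\mu .
\end{equation}
In both cases \eqref{fl} holds with $F=F_0+\mathbf b$, and $\|\mathbf b\|_0\ls\|\na m\|_0+\omega(\eta)\|m\|_0$.

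\subsection{Smallness of the lower norms}
Put $\|\mu\|_\flat=(\sum_n\sup_{I_n}\omega(\mu)^2)^{1/2}+\|\mu_t\|_{L^2L^2}$.

\begin{lemma}\label{llow}
We have $c\ge\inf c_0-o(1)$ and
\begin{gather}
\delta+\|u\|_*+\|m^\sharp\|_*+\|m^\sharp_t\|_{L^2H^{1/2}}=o(1),\label{low1}\\
\|\mu\|_\flat+\Big(\sum_j\big(\|\Delta_j\mu\|_{L^\infty L^2}^2+\rho_j^2\|\Delta_j\mu\|_{L^1L^2}^2\big)\Big)^{1/2}=\er .\label{low2}
\end{gather}
\end{lemma}
\begin{proof}
The energy identities in $\Om_t$ give
\begin{gather}
\frac d{dt}\int_{\Om_t}m^2+\int_{\Om_t}|\na m|^2\le\|\chi(c)\na c\|_{L^\infty(\Om_t)}^2\int_{\Om_t}m^2,\label{em}\\
\frac d{dt}\Big(\frac12\int_{\Om_t}|u|^2+\int_{\R^2}\Big(\frac\gamma2\eta^2+\sigma(|N|-1)\Big)\Big)+\frac12\int_{\Om_t}|\D u|^2=-\int_{\Om_t}m\na\Phi\cdot u .\label{eu}
\end{gather}
By \eqref{em}, $\|m\|_{L^\infty L^2}+\|\na m\|_{L^2L^2}\le C(\La)\va$. The right side of \eqref{eu} equals $(\mathbf b,v)$, and $\|\mathbf b\|_{L^2L^2}=o(1)$. Also $|\eta_0|_1=o(1)$ by interpolation. So $u$ and $m^\sharp$ are $o(1)$ in $L^\infty L^2\cap L^2H^1$, and $\eta$ is $o(1)$ in $L^\infty L^2$. Since $|\eta_t|_0\ls\|u\|_1$, interpolation with $\N\le\La$ handles the first three terms of \eqref{low1}.

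Test the equation for $c$ with the negative part of $c-\inf c_0$, which vanishes on $S_F$. By Poincar\'e's inequality this negative part is $o(1)$ in $L^\infty L^2$. It is bounded in $C^{1/2}$, so it is uniformly $o(1)$.

Let $\phi=\|m^\sharp\|_2+\omega(\mu)$, so that $\|m\|_{L^\infty}+\|\na m\|_1\ls\phi$. Then $\|\na m+G_1\|_1+\|m_t\|_0\le C(\La)\phi$. By \eqref{k1},
\[
|g_\mu|_0\ls\|\na_0G_1\|_0+\|g_1\|_0\le a\phi,\qquad
a=C(\La)\big(\omega(\eta)+\|u\|_2+\|\na k\|_{L^\infty}+\|\na_0k\|_1\big).
\]
Here $\|a\|_{L^2}\le C(\La)\N$. Apply \eqref{su1} to the first equation of \eqref{mu} on $[0,t]$. This gives
\[
\|\omega(\mu)\|_{L^2(0,t)}\le o(1)+C\int_0^ta\,\omega(\mu)\,ds .
\]
Divide $[0,T]$ into at most $C(\La)$ intervals on which $C\|a\|_{L^2}\le\frac12$. Induction over these intervals gives $\|\omega(\mu)\|_{L^2}=o(1)$.

Thus $\|\phi\|_{L^2}$ and $\|m_t\|_{L^2L^2}$ are $o(1)$, and interpolation completes \eqref{low1}. Moreover $\|g_\mu\|_{L^1L^2}=\er$ and $\|g_\mu\|_{L^2L^2}\le C(\La)\N^2$. Now \eqref{low2} follows from \eqref{su1} and \eqref{mu}.
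\end{proof}

\subsection{Square integrable norms}
Put $\E'(t)=\|(u,m,k)(t)\|_2+|\eta(t)|_2+\sqrt\sigma|\eta(t)|_3$. Unlike $\E$, it does not contain $|\eta|_{5/2}$.

\begin{lemma}\label{ltwo}
For every $t_0\in[0,T)$, with norms taken over $(t_0,T)$,
\begin{equation}\label{two}
\|(u,m^\sharp)\|_{X^3}+\|\eta\|_{Z'}+\|v_t\|_{L^\infty L^2}\le C\E'(t_0)+\er,\qquad\|k^\sharp\|_{X^3}\le C(\La_1)\E'(t_0)+\er .
\end{equation}
For every integer $1\le n_0\le T$ there is $t_0<n_0$ such that
\begin{equation}\label{tail}
\E'(t_0)+\Big(\sum_{n\ge n_0}d_n^2\Big)^{1/2}\le C(\La)n_0^{-1/4}+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu_1$ be one of $\mu$, $\na\mu$, $\na(\varkappa\mu)$. Since $\mu$ has bounded spectrum, $C\|\mu\|_\flat$ bounds $\mu_1$ in $(L^2\cap L^\infty)W^{2,\infty}$ and $\pa_t\mu_1$ in $L^2L^\infty$. Hence
\begin{equation}\label{P4}
\|\mu_1a\|_{X^2}+\|\mu_1\na a\|_{X^1}\ls\|\mu\|_\flat\|a\|_W,\qquad\|\mu_1g\|_{X^2}\ls\|\mu\|_\flat\|g\|_{X^2}.
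\end{equation}
Insert $m=m^\sharp+\mu$ and $\na k=\na k^\sharp+\na(\varkappa\mu)$ into $G_i$ and $g_i$. The terms containing $\mu$ have norm $\er$, by \eqref{P4}, \eqref{P1} and \eqref{low2}. Lemma \ref{lnl} applies to the others, with $m^\sharp,k^\sharp$ in place of $m,k$. By \eqref{low1} we obtain, on $(0,T)$ and with $\tilde u=u$ in $\Q$,
\begin{equation}\label{Q2}
\|(\T,G_1)\|_{X^2}+\|(F_0,g_1,g_\mu)\|_{X^1}+\|\kappa\|_{X_\G}+\Q=\er .
\end{equation}

The compatibility conditions hold at every time by continuity. So \eqref{h1} gives the bound for $m^\sharp$. Together with \eqref{low1} it shows that $\|m^\sharp\|_{X^2(0,T)}=\er$. In case (N), by \eqref{k1} and the bounded spectra of $\mu$ and $\eta^\flat$,
\begin{equation}\label{b2}
\sum_n\|\mathbf b_2\|_{X^1(I_n)}\le C(\La)\N\big(\|m^\sharp\|_{X^2}+\|\mu\|_\flat\big)=\er .
\end{equation}
With \eqref{n4} in case (D), we get $\|\mathbf b\|_{X^1}=\er$ in both cases. Proposition \ref{pfluid}(i) now gives the rest of the first inequality in \eqref{two}.

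The last three terms of \eqref{ks} have norm $\er$ in $X^1$. So \eqref{h1}, \eqref{h2} and \eqref{n3} give
\[
\|k^\sharp\|_{X^3}\le C\E'(t_0)+\er+C(\La_1)\|k^\sharp\|_*,\qquad\|k^\sharp\|_{L^\infty L^2}+\|k^\sharp\|_{L^2H^1}\le C\E'(t_0)+\er .
\]
Interpolation and Young's inequality yield the second inequality in \eqref{two}.

Finally, some $n<n_0$ has $d_n\le\La n_0^{-1/2}$. Choose $t_0$ in the interior of $I_n$ with $\sigma|\na_0\eta(t_0)|_{5/2}\le d_n$. At this time $\|(u,m,k)\|_2\ls d_n+o(1)$ and $|\eta|_2=o(1)$. Also
\[
\sigma|\eta|_3^2\le|\eta|_{5/2}\,\sigma|\eta|_{7/2}\ls\La d_n+o(1).
\]
This bounds $\E'(t_0)$. The rest of \eqref{tail} follows from \eqref{two} and \eqref{low2}.
\end{proof}

\subsection{Integrable norms}
We shall use the following consequence of \eqref{tail}:
\begin{equation}\label{star}
\sup_nq_n=o(1)\quad\text{and}\quad0\le q_n\le C(\La)(\omega_n+d_n)d_n\qquad\Longrightarrow\qquad\sum_nq_n=\er .
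\end{equation}
Indeed, the sum is at most $C(\La)\N^2$. It is also at most $n_0\,o(1)+C(\La)n_0^{-1/4}$ for every $n_0$.

\begin{lemma}\label{lone}
We have $\|\RR\|_{\ell^1H^1}+\|\T\|_{\ell^1L^2}+\|F_0\|_{\ell^1H^{-1}}+\|\kappa\|_{\ell^1H^{-1/2}}=\er$, where $\RR=\RR(\eta,u)$. For every $t_0\in[0,T)$,
\begin{equation}\label{one}
\|v_t\|_{L^1(t_0,T;H^1)}+\|\mathbf b_1\|_{L^1(t_0,T;H^1)}\le C\E'(t_0)+\er .
\end{equation}
\end{lemma}
\begin{proof}
With norms taken over $I_n$, let
\begin{align*}
q_n={}&\|\RR\|_{H^1_tH^1}+\|\T\|_{H^1_tL^2}+\|F_0\|_{H^1_tH^{-1}}+\|\kappa\|_{H^1_tH^{-1/2}}\\
&+\|(\pa_tG_1,\na_0G_1,g_1)\|_{L^2L^2}+\|\pa_tg_1\|_{L^2H^{-1}} .
\end{align*}
In case (D) add $\|G_1\|_{L^2L^2}$. By \eqref{Q2} and \eqref{Rest}, $\sup q_n=o(1)$. We check the second hypothesis of \eqref{star}.

Since $\eta_t=(Bu)_3$, the functions $u,\bar\eta_t,\beta$ are bounded by $C(\La)d_n$ in $W(I_n)$. By \eqref{P1} and \eqref{P4}, the functions $\na u,\Sigma,\na m,G_1$ are bounded by $C(\La)d_n$ in $X^2(I_n)$. Let $g$ be one of the latter, and let $a$ be as in Lemma \ref{lkey}. Then $\|a_t\|_{L^2(I_n;H^1)}\le C(\La)d_n$. So \eqref{k1} gives, on $I_n$,
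\[
\|au\|_{H^1_tH^1}+\|ag\|_{L^2H^1\cap H^1_tL^2}+\|g\na a\|_{L^2L^2\cap H^1_tH^{-1}}\le C(\La)(\omega_n+d_n)d_n .
\]
This covers $\RR$, $\T$ and the first terms of $F_0$, $G_1$ and $g_1$. The other terms of $F_0$ and $g_1$ are at most $C(\La)d_n^2$ in $X^1(I_n)$, by \eqref{P1}. For $\kappa$ use \eqref{kap}. The term $m\chi(c)A\na k$ contributes at most $C(\La)d_n^2$, because for $\pa\in\{\pa_t,\pa_1,\pa_2\}$ we have, on $I_n$,
\[
\|m\|_{L^\infty L^\infty}+\|\na k\|_{L^\infty(L^6+L^\infty)}+\|(\pa m,\pa k)\|_{L^2H^1}\ls d_n,\qquad\|\pa(\chi(c)A)\|_{L^2H^1}\le C(\La),
\]
and in case (D) also $\|\na k\|_{L^2L^2}\le d_n$. Hence $\sum q_n=\er$, which includes the first assertion.

We now work on $(t_0,T)$ and take $t_0$ as the origin of time. Each shifted unit interval is covered by two of the $I_n$, so the $\ell^1$ bounds persist. They imply $\|(g_\mu,\pa_tg_\mu)\|_{\ell^1L^2}=\er$. By \eqref{h3},
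\[
\|\pa m^\sharp\|_{\ell^1H^1}\le C\E'(t_0)+\er\qquad\text{for }\pa\in\{\pa_t,\pa_1,\pa_2\},\text{ and for }\pa=1\text{ in case (D)}.
\]
We deduce that
\[
\|\mathbf b_1\|_{\ell^1H^1}+\|\pa_t\mathbf b_1\|_{\ell^1H^{-1}}\le C\E'(t_0)+\er .
\]
In case (N) this follows from \eqref{b} and \eqref{b2}. In case (D) use $\|m\Theta^T\Psi\|_1\ls\|m\|_1$ and $\|m\,\pa_t(\Theta^T\Psi)\|_{\ell^1H^{-1}}\le C(\La)\|m\|_{X^2}$.

By \eqref{mol}, the functional \eqref{F} without the term $\lambda y\na_0\mu$ has $\mathcal M$ norm at most $C\E'(t_0)+\er$. For that term write $\mu=\sum\mu^n$, where $\mu^n$ solves the heat equation with source $\psi_ng_\mu$ and only $\mu^0$ has nonzero initial value. For $|\xi|\le1$ we have $\int_0^\infty(|\xi|^2+\jp t^2|\xi|^6)e^{-2t|\xi|^2}dt\ls1$. Since $\mu^n$ evolves freely after time $n+1$, it follows that
\[
\|y\na_0\mu\|_{\mathcal M}\ls|\mu(t_0)|_0+\|g_\mu\|_{\ell^1L^2}=\er .
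\]
As in the proof of Proposition \ref{pfluid}, Lemma \ref{lev} applies with $\alpha\le C\E'(t_0)+\er$. So \eqref{e2} gives \eqref{one}.
\end{proof}

\begin{lemma}\label{leta}
With $y_j$ as in Lemma \ref{lsurf},
\[
\Big(\sum_j\|y_j\|_{L^\infty}^2+\sum_n\omega_n^2\Big)^{1/2}+\|\na u\|_{L^1L^\infty(\G)}\le C\E_0+\er .
\]
\end{lemma}
\begin{proof}
Write $u=S[L\eta]+z+w$. Here $z=\St(\lambda y\na_0\mu,0,0)$, and $w$ is as in \eqref{split} with $F_0+\mathbf b_1$ in place of $F$. Then
\begin{equation}\label{kin2}
\eta_t+u'\cdot\na_0\eta+\rho(D)\eta=w_3+z_3 .
\end{equation}
Lemma \ref{lS} gives $|\Delta_jz_3|_{5/2}\ls\rho_j|\Delta_j\mu|_0$ and
\begin{equation}\label{grad}
\|\na u\|_{L^\infty(\G)}\ls\|w\|_{11/4}+\sum_j2^{-|j|/2}\rho_j\big(y_j+|\Delta_j\mu|_0\big).
\end{equation}
Let $\mathsf s=\|\T\|_2+\|F_0\|_1+\|\dv\RR\|_2+|\kappa|_{3/2}+\mathsf c$, where $\mathsf c$ is formed with $U=u'|_\G$. By \eqref{Q2}, $\|\mathsf s\|_{L^2}=o(1)$. Apply \eqref{k2} with $g=\na u$ and $g=\Sigma$. Together with \eqref{kap} and the bounds in the previous proof, this gives
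\begin{equation}\label{s}
\|\mathsf s\|_{L^1(I_n)}\le C(\La)\big((\omega_n+d_n)d_n+\N\|\na u\|_{L^1(I_n;L^\infty(\G))}\big).
\end{equation}
In particular $\|\mathsf s\|_{L^1}\le C(\La)\N^2$. By \eqref{stokes}, $\|w\|_3\ls\|v_t\|_1+\|\mathbf b_1\|_1+\mathsf s$. So \eqref{one}, \eqref{low2}, \eqref{su1} and \eqref{grad} give
\begin{equation}\label{pre}
\begin{split}
\|w\|_{L^1H^3}+\|\na u\|_{L^1L^\infty(\G)}+\Big(\sum_j\big(\|y_j\|_{L^\infty}^2+\rho_j^2\|y_j\|_{L^1}^2\big)&+\sum_n\omega_n^2\Big)^{1/2}\\
&\le C\E_0+\er+C\|\mathsf s\|_{L^1}\le C(\La).
\end{split}
\end{equation}
It remains to show that $\|\mathsf s\|_{L^1}=o(1)$.

We first show that $\|\na u\|_{L^1L^\infty(\G)}=o(1)$. Fix $n_0$. The times $t\le n_0$ contribute at most $C\sqrt{n_0}\,\|u\|_*$. If $T\ge n_0$, take $t_0$ from \eqref{tail}, and let $\vartheta$ denote a bound of the form $C(\La)n_0^{-1/4}+o(1)$.

Test the Stokes problem for $w$ with $w-\RR\in V$. Lemma \ref{lone} then gives $\|w\|_{L^1(t_0,T;H^1)}\le\vartheta$. In \eqref{kin2} move $u'\cdot\na_0\eta=\RR_3|_\G$ to the right side and use Duhamel's formula from $t_0$. This gives $\rho_j\|\Delta_j\eta\|_{L^1(t_0,T;L^2)}\le\vartheta$ for all $j$. Interpolating with \eqref{pre}, we get
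\[
\|w\|_{L^1(t_0,T;H^{11/4})}\le C(\La)\vartheta^{1/8},\qquad\rho_j\|y_j\|_{L^1(t_0,T)}\le C(\La)\jp{2^j}^{5/16}\vartheta^{1/8}.
\]
By \eqref{grad}, the times $t\ge t_0$ contribute at most $C(\La)\vartheta^{1/8}+o(1)$. Taking $n_0$ large and then $\va$ small proves the claim.

Now $\|\mathsf s\|_{L^1}\le\sqrt{n_0}\,\|\mathsf s\|_{L^2}+C(\La)n_0^{-1/4}+o(1)$ for every $n_0$, by \eqref{s} and \eqref{tail}. So $\|\mathsf s\|_{L^1}=\er$, and \eqref{pre} gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{papr}}
Use Lemmas \ref{llow} and \ref{leta}, and \eqref{two} with $t_0=0$. They bound every part of $\N$ except $\|k^\sharp\|_{X^3}$ by $C\E_0+\er$. In particular $\La_1\le CR$ for small $\va$. The second inequality of \eqref{two} then gives $\N\le C(R)\E_0+\er$. So we may take $\La_0=C(R)R+1$. Moreover
\[
\er\le C(\La)\E_0+\min\{o(1),C(\La)\N^2\}\le C(\La)\E_0+o(1)\N,
\]
which gives the bound by $C(\La)\E_0$. The remaining assertions are in Lemma \ref{llow}. \qed

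\section{Proof of Theorems \ref{t1}--\ref{t3}}\label{s7}
\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
For small $\va$, interpolation shows that $\eta_0$ satisfies \eqref{flat}. We transfer the data to $\Om$, which changes $R$ and $\va$ by a fixed factor.

Take $\La_0$ from Proposition \ref{papr}. Choose $R'\ge2R$ so that $\N\le\La_0$ implies $\sup\E\le R'$. Let $\va_*,\tau,\La_*$ be given by Proposition \ref{ploc} for $R'$. Extending a solution by one step of that proposition increases $\N$ by at most $C_1\La_*$, with a fixed constant $C_1$. Put $\La=\La_0+C_1\La_*+2R'$. Choose $\va\le\va_*$ so small that Proposition \ref{papr} applies with this $\La$ and gives
\[
\|u\|_0+\|m\|_0+|\eta|_0\le\va_*,\qquad|\eta|_{9/4}\le\delta_0/2 .
\]
Suppose that $T=0$, or that a solution on $[0,T]$ satisfies the conclusions of Proposition \ref{papr}. Proposition \ref{ploc} extends it to $[0,T+\tau]$, where the hypotheses of Proposition \ref{papr} hold. So the conclusions hold there too. By induction the solution is global, and $\N(\infty)\le C_R\E_0$.

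The surface of any other strong solution is continuous in $H^{9/4}$. If that solution agrees with ours up to some time, it therefore satisfies \eqref{flat} a little longer. Proposition \ref{puniq} shows that the two solutions agree for all time.

We check \eqref{main}. The bound for $\N$ controls $\E$, $u$, $\na m$ and $\na_0\eta$. The horizontal gradient of $c$ in $\Om_t$ corresponds to $\na_0k-J^{-1}\na_0\bar\eta\,\pa_3k$, which is bounded by \eqref{P1} and \eqref{P4}. The term $\na p+m\na\Phi$ equals $\Delta u$ minus the material derivative of $u$, and the latter corresponds to $u_t+\beta\cdot\na u\in L^2H^1$. The bound for $\na p$ in $L^\infty L^2$ follows from \eqref{fl} and the bound for $v_t$. In case (D) we have $m=m^\sharp$ and $k=k^\sharp$, which gives the additional terms.

Finally $d_n+\omega_n\to0$. Hence $\|(u,m^\sharp,k^\sharp)\|_2\to0$, and each dyadic block of $\eta$ and $\mu$ tends to zero. The suprema in time of these blocks are square summable with the weights occurring in $\E$, by Lemma \ref{leta}, \eqref{su2} and \eqref{low2}. Dominated convergence gives $\E(t)\to0$.
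\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Here $\|\cdot\|$ is the norm of $L^2(\Om_t)$, and we use the original variables. The coefficient in \eqref{em} is integrable on $(0,\infty)$. Poincar\'e's inequality gives
\[
\frac d{dt}\|c-\hat c\|^2+\nu\|c-\hat c\|^2\le C\|m\|^2,
\]
so it suffices to estimate $m$.

(i) Inequality \eqref{em} also holds for the negative part of $m$, so $m_0\ge0$ implies $m\ge0$. In case (D), \eqref{em} and Poincar\'e's inequality give exponential decay.

(ii) Let $\phi_r(x)=\phi(x/r)$, where $\phi$ is a smooth radially nonincreasing cutoff equal to $1$ on the unit disc. Then
\[
\frac d{dt}\int_{\Om_t}m\phi_r=\int_{\Om_t}m\big((u'+\chi(c)\na_0c)\cdot\na_0\phi_r+\Delta_0\phi_r\big)+\int_{\R^2}m|_{S_F}\na_0\eta\cdot\na_0\phi_r .
\]
The right side is at most $Cr^{-1}(\|m\|+\|u\|+\|\na_0c\|+|\na_0\eta|_0)$ in absolute value. Letting $r\to\infty$ shows that the mass is conserved.

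Apply the two-dimensional Nash inequality to the vertical mean of $m\circ\theta$, and Poincar\'e's inequality to the remainder. This gives $\|m\|^2\le C(\|m\|_{L^1}+\|\na m\|)\|\na m\|\le C\|\na m\|$. Now \eqref{em} yields $\|m\|^2\le C/(1+t)$.

With this and \eqref{main}, the integral $\int m\phi_r$ changes by at most $C\sqrt t/r$ on $[0,t]$. If $r$ is a large multiple of $\sqrt{1+t}$, it is therefore at least half of the total mass at time $t$. The Cauchy-Schwarz inequality gives the lower bound.

(iii) This follows from Proposition \ref{puniq} and the uniform bound for $\N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
We push over a small column of fluid with almost vertical walls. Let $O=\{y<0\}\cup\{|x|<1,\ y<1\}$. Choose a smooth $\phi\ge0$ with compact support in $\{0<y<1\}$ that does not vanish identically on the wall $\{|x|=1\}$. Then $\int_O\pa_3\phi=0$. The tangential gradient of $\pa_3\phi$ on the wall is not identically zero, so $\mathbf 1_O\na\pa_3\phi$ is not curl free. Hence there is a divergence-free $U\in C_c^\infty(\R^3)$ with
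\[
\int_OU\cdot\na\pa_3\phi=-1 .
\]

Take $\eta^j\in C_c^\infty(\R^2)$ with $0\le\eta^j\le1$ and $\eta^j\to\mathbf 1_{|x|<1}$ in $L^1$. Let $d=y-\eta^j$, let $a\in C_c^\infty(\R^2;\R^3)$, and let $\zeta_1\in C_c^\infty(\R)$ equal $1$ near $0$. The field $w=\operatorname{curl}(d^2\zeta_1(d/\tau)a)$ has $L^2$ norm $O(\tau^{3/2})$. On $\{d=0\}$ it satisfies $(\D w)N=2|N|^2N\times a$. Adding such a field to $U$, we obtain divergence-free $U^j\in C_c^\infty(\R^3)$ with no tangential stress on $\{y=\eta^j\}$ and with $U^j\to U$ in $L^2$.

Choose $r=r_j\to0$ so fast that $r|\eta^j|_1^2\to0$ and $U^j$ vanishes for $y\le-b/(2r)$. The data
\[
m_0=0,\qquad c_0=\hat c,\qquad\eta_0=r\eta^j(\cdot/r),\qquad u_0=r^{-5/4}U^j(\cdot/r)
\]
are compatible, and $\|u_0\|_{L^2}+|\eta_0|_0\to0$.

Suppose that a strong solution exists on $[0,r^{9/4}]$ for infinitely many $j$. By \eqref{em}, $m\equiv0$. Rescale length by $r$, velocity by $r^{-5/4}$ and time by $r^{9/4}$, and keep the notation. We obtain a solution on $[0,1]$ with data $(U^j,\eta^j)$, viscosity $r^{1/4}$, gravity $\gamma r^{7/2}$ and surface tension $\sigma r^{3/2}$. Below, $o(1)$ refers to $j\to\infty$, and the constants in $O(\cdot)$ do not depend on $j$.

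Let $\Pi(t)\ge0$ be the potential energy in \eqref{eu}, with the rescaled coefficients. Then $\Pi(0)=o(1)$, and
\begin{equation}\label{en}
\int_{\Om_t}|u|^2+2\Pi(t)+r^{1/4}\int_0^t\!\!\int_{\Om_s}|\D u|^2=\int_O|U|^2+o(1).
\end{equation}
Test the momentum equation with $U$. This gives
\[
\frac d{dt}\int_{\Om_t}u\cdot U=\int_{\Om_t}\Big((u\cdot\na U)\cdot u-\frac{r^{1/4}}2\D u:\D U-\gamma r^{7/2}U_3\Big)-\sigma r^{3/2}\int_{S_F}\dv_{S_F}U .
\]
The last term is $O(\Pi+\sigma r^{3/2})$. So \eqref{en} yields $\int_{\Om_t}u\cdot U=\int_O|U|^2+O(t)+o(1)$.

For fixed $g\in C_c^\infty(\R^3)$, the transport formula $\frac d{dt}\int_{\Om_t}g=\int_{\Om_t}u\cdot\na g$ gives $\int_{\Om_t}g=\int_Og+O(t)+o(1)$. Taking $g=|U|^2$ and using \eqref{en}, we conclude that
\[
\int_{\Om_t}|u-U|^2\le Ct+o(1).
\]
Taking $g=U\cdot\na\pa_3\phi$, we then get
\[
\frac d{dt}\int_{\Om_t}\pa_3\phi=\int_{\Om_t}u\cdot\na\pa_3\phi=-1+O(\sqrt t)+o(1).
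\]
Thus $\int_{\Om_t}\pa_3\phi\le-t+Ct^{3/2}+o(1)$, which is negative for a small fixed $t$ and large $j$. But $\Om_t$ lies below a graph, so this integral equals $\int\phi(x,\eta(x,t))\,dx\ge0$. This contradiction proves the theorem.
\end{proof}

\section{Appendix}
We derive \eqref{fl} and \eqref{ch}. Our conventions are $(\na u)_{il}=\pa_lu_i$ and $(\dv\Sigma)_i=\sum_l\pa_l\Sigma_{il}$. We have $d\theta=\Theta$, $B=JI-e_3\otimes\na\bar\eta$ and $\dv B^T=0$. On $\G$ we have $B^Te_3=N$.

Under composition with $\theta$, the gradient becomes $\Theta^{-T}\na$ and the material derivative becomes $\pa_t+\beta\cdot\na$. The divergence of a vector field $X$ becomes $J^{-1}\dv(BX)$. Hence incompressibility and the kinematic condition read $\dv v=0$ and $\eta_t=v_3$. The momentum equation and the stress condition read
\begin{equation}\label{mom}
J(u_t+\beta\cdot\na u+m\Psi)=\dv(\Sigma-pB^T),\qquad(pB^T-\Sigma)e_3=(\gamma\eta-\sigma\HH(\eta))B^Te_3\ \text{ on }\G .
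\end{equation}
Multiply both by $Q^T=J^{-1}\Theta^T$, and use
\[
u_t=Q\big(v_t+\RR(\eta_t,u)\big),\qquad Q^T\dv\Sigma=\dv(Q^T\Sigma)-\sum_i(\pa_iQ^T)\Sigma e_i,\qquad\gamma\eta-\sigma\HH(\eta)=L\eta-\kappa .
\]
This gives \eqref{fl}.

The cell equation becomes $m_t+\beta\cdot\na m=J^{-1}\dv(JX)$, where $X=A(\na m-m\chi(c)\na k)=\na m+G_1$. The zero-flux condition becomes $X\cdot e_3=0$. Since $J^{-1}\dv(JX)=\dv X+\na\ln J\cdot X$, we obtain the first equation of \eqref{ch}. The second follows in the same way with $X=A\na k$. Near $S_B$ the map $\theta$ is the identity, so the conditions there are unchanged. All these steps are reversible.

\end{document}
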